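\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kl}{K^{\log}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\DF}{DF}

\numberwithin{equation}{section}

\begin{document}
\title{Singularities of K-semistable varieties}
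\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularities of a K-semistable polarized variety $(X,L)$ whose canonical class need not be $\QQ$-Cartier. We prove that pluricanonical forms on $X$ have at most logarithmic poles on a resolution, and deduce that $X$ is Du Bois whenever it is Cohen-Macaulay. The Cohen-Macaulay hypothesis cannot be dropped: in every dimension at least five we construct a normal, asymptotically Chow polystable variety which is not Du Bois.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety and $L$ an ample line bundle on it. A basic problem of geometric invariant theory, going back to Mumford \cite{Mumford} and Shah \cite{Shah}, asks which singularities $X$ can have when $(X,L)$ is semistable. For curves only nodes occur. In higher dimension, Odaka \cite[Theorem 1.2]{Odaka} proved that a K-semistable $X$ is semi-log canonical, provided that $X$ is reduced, equidimensional, $S_2$, Gorenstein in codimension one and $\QQ$-Gorenstein. This also covers asymptotic Chow and Hilbert semistability, as both imply K-semistability \cite[\S 3]{RT}. Recently Ma and Smirnov \cite{MS} obtained the analogous statement for Mumford's semistable local rings. In the normal case they only need the ring to be numerically $\QQ$-Gorenstein.

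The definition of stability does not ask for $K_X$ to be $\QQ$-Cartier, and semistable singularities which are not $\QQ$-Gorenstein do exist \cite{MS}. The proofs above depend on discrepancies and log canonical models, and to our knowledge it has been open what replaces Odaka's theorem in general. We work under the following hypothesis.

\begin{assumption}\label{assumption}
$X$ is a reduced projective scheme of pure dimension $n\ge 1$ over $\CC$, $L$ is an ample line bundle on $X$, and $(X,L)$ is K-semistable.
\end{assumption}

Semi-log canonical singularities are Du Bois (\cite{KK}, \cite[Chapter 6]{Kollar}), and the Du Bois condition makes sense for any reduced scheme. So it is the natural candidate, and our first result is

\begin{theorem}(= Theorem \ref{DB})\label{main}
Under Assumption \ref{assumption}, if $X$ is Cohen-Macaulay, then $X$ has Du Bois singularities.
\end{theorem}

By Kov\'acs, Schwede and Smith \cite{KSS}, a normal Cohen-Macaulay variety is Du Bois exactly when its canonical forms have at most logarithmic poles on a log resolution. We derive Theorem \ref{main} from a statement of this kind which needs no condition on depth. Let $\nu:X^\nu\to X$ be the normalization and $B$ the reduced divisorial part of $\nu^{-1}(\Sing X)$. Let $\rho:Y\to X^\nu$ be a log resolution as in \S 2, and $E\subset Y$ the reduced preimage of $\Sing X$.

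\begin{theorem}(= Theorem \ref{forms})\label{main forms}
Under Assumption \ref{assumption}, $X$ has only nodes in codimension one, and for all $m\ge 1$
\begin{equation*}
\rho_*\sO_Y\big(m(K_Y+E)\big)=\sO_{X^\nu}\big(m(K_{X^\nu}+B)\big).
\end{equation*}
\end{theorem}

When $K_{X^\nu}+B$ is $\QQ$-Cartier, the equality says that $(X^\nu,B)$ is log canonical, so Odaka's theorem is a special case.

In a flat projective family with Du Bois fibers over a connected base, the numbers $h^i(\sO)$ are constant, and if one fiber is Cohen-Macaulay then all are \cite[\S 7]{KK}. Thus Theorem \ref{main} has the following consequence for degenerations.

\begin{corollary}
Let $\{X_t\}$ be a flat projective family over a smooth connected curve, with $X_t$ smooth for $t\ne 0$. Suppose that $X_0$ satisfies Assumption \ref{assumption} for some polarization. Then $X_0$ is Du Bois if and only if it is Cohen-Macaulay, and in that case $h^i(X_t,\sO_{X_t})$ does not depend on $t$.\qed
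\end{corollary}

One might hope to remove the Cohen-Macaulay hypothesis from Theorem \ref{main}, as is possible in Odaka's setting. This fails, even under a stronger stability condition.

\begin{theorem}(= Theorem \ref{example})\label{main example}
For every $n\ge 5$ there is a normal polarized variety $(X,L)$ of dimension $n$ which is asymptotically Chow polystable and not Du Bois. In particular, $(X,\Delta)$ is not log canonical for any boundary $\Delta$.
\end{theorem}

Normal surfaces are Cohen-Macaulay, so two dimensions remain, which we do not settle.

\begin{question}
Is every normal, asymptotically Chow semistable variety of dimension three or four Du Bois?
\end{question}

The proof of Theorem \ref{main forms} rests on an inequality between volumes on $Y$ (Proposition \ref{slope}). Inequalities of this type appear in the slope stability of Ross and Thomas \cite{RT} and the valuative stability of Dervan and Legendre \cite{DL}. The underlying filtration need not be finitely generated, so it has to be approximated by test configurations, with control on the canonical class. For big divisors on smooth varieties such approximations were conjectured by C.~Li \cite{Li} and constructed by Trusiani \cite{Trusiani}. Applied on a resolution, they change the polarization of the general fiber and no longer give test configurations of $(X,L)$. We get around this by confining the approximation to a closed set disjoint from the strict transform of $E\times\PP^1$, after which the change of polarization can be undone. The same device handles non-normal $X$.

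\section{Notation and preliminaries}

We write line bundles additively and omit pull-backs from the notation. On a disjoint union of smooth varieties, volumes and intersection numbers are summed over the components, and ``big'' means big on each component.

\subsection{K-semistability}
Let $X$ be reduced and projective of pure dimension $n$, and let $L$ be ample. Define $\bar s\in\QQ$ by
\begin{equation*}
h^0(X,kL)=\frac{L^n}{n!}\Big(k^n+\frac{\bar s}{2}k^{n-1}\Big)+O(k^{n-2}).
\end{equation*}
Ample test configurations of $(X,L)$ correspond to decreasing multiplicative $\mathbb{Z}$-filtrations $\cF$ on a Veronese subring of $\bigoplus_k H^0(X,kL)$ whose Rees algebra $\bigoplus_{k,\lambda}u^{-\lambda}\cF^\lambda H^0(X,kL)$ is finitely generated over $\CC[u]$; see \cite[\S 2]{BHJ}. Let $w_k=\sum_\lambda\lambda\dim \mathrm{gr}^\lambda_\cF H^0(X,kL)$ be the total weight. The Donaldson-Futaki invariant is defined by
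\begin{equation*}
\frac{w_k}{k\,h^0(X,kL)}=\text{const}-\frac{\DF(\cF)}{2k}+O(k^{-2})
\end{equation*}
for sufficiently divisible $k$. The pair $(X,L)$ is \textit{K-semistable} if $\DF(\cF)\ge 0$ for all such $\cF$.

\subsection{Du Bois singularities}
Fix a projective resolution $\pi=\nu\circ\rho:Y\to X$ which is an isomorphism over the smooth locus, and such that $E=\pi^{-1}(\Sing X)_{\rm red}=\sum E_i$ is a simple normal crossing divisor. We take it to be a composition of blow-ups. Then there is a divisor $Z=\sum z_iE_i$, with all $z_i$ positive integers, such that $-Z$ is $\pi$-ample.

The scheme $X$ is \textit{Du Bois} if $\sO_X\to\underline\Omega^0_X$ is a quasi-isomorphism. Put $\underline\omega^\bullet_X=R\mathcal{H}om(\underline\Omega_X^0,\omega_X^\bullet)$. By duality, $X$ is Du Bois if and only if $\underline\omega_X^\bullet\to\omega_X^\bullet$ is a quasi-isomorphism. With $\Sigma=(\Sing X)_{\rm red}$ there is a distinguished triangle (cf.~\cite[Theorem 6.5]{Kollar})
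\begin{equation}\label{triangle}
R\pi_*\sO_Y(-E)\longrightarrow\underline\Omega_X^0\longrightarrow\underline\Omega^0_\Sigma\overset{+1}{\longrightarrow}.
\end{equation}

\begin{theorem}(\cite[Theorem 3.3]{KS})\label{injectivity}
For a reduced scheme $W$ of finite type over $\CC$, the maps $h^j(\underline\omega_W^\bullet)\to h^j(\omega_W^\bullet)$ are injective for all $j$.
\end{theorem}

\subsection{Volumes}
Let $W$ be smooth and projective of dimension $N$. By \cite[Theorem A]{BFJ}, the volume is a $C^1$ function on the big cone. We write $\partial_D\vol(M)$ for its derivative at $M$ in the direction $D$. Let $M$ be a big $\QQ$-divisor and $\Gamma$ an effective $\QQ$-divisor. We use the following facts.

\begin{itemize}
\item[(V1)] If $M$ is nef, then $\partial_D\vol(M)=N\,M^{N-1}\cdot D$.
\item[(V2)] If $D$ is a prime divisor not contained in $\Supp\Gamma$, then $\partial_D\vol(M)\le\partial_D\vol(M+\Gamma)$. Equality holds if $M$ is nef and $D\cap\Supp\Gamma=\emptyset$.
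\item[(V3)] If $\vol(M+\Gamma)=\vol(M)$, then $\partial_D\vol(M)=0$ for every component $D$ of $\Gamma$.
\item[(V4)] If $M$ is nef and $\Gamma\ne0$, then $\vol(M-\Gamma)<\vol(M)$.
\end{itemize}

Here (V1) is part of \cite[Theorem A]{BFJ}. For (V2), by \cite[Corollary C]{BFJ} the derivative is $N$ times the restricted volume $\vol_{W|D}$, and
\begin{equation*}
\vol_{W|D}(M)\le\vol_{W|D}(M+\Gamma)\le\vol\big((M+\Gamma)|_D\big).
\end{equation*}
The monotonicity of the volume gives (V3), and (V4) follows from \cite[Theorem A]{FKL}.

\subsection{Models over the line}
Let $t$ be the coordinate on $\PP^1$. A \textit{model} is a smooth projective $\cY$ with a $\Gm$-equivariant birational morphism to $Y\times\PP^1$ which is an isomorphism over $\PP^1\setminus\{0\}$, and such that the fiber $\cY_0$ has simple normal crossing support. Let $F$ be the fiber over $\infty$, and put
\begin{equation*}
\Kl_\cY=K_\cY+(\cY_0)_{\rm red}+F.
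\end{equation*}
If $\cY'\to\cY$ is a morphism of models, then $\Kl_{\cY'}-\Kl_\cY$ is effective and exceptional. For a $\QQ$-divisor $M$ on $\cY$, assumed big in the second formula, define
\begin{align*}
\Lambda(M)&=\Kl_\cY\cdot M^n+\frac{\bar s}{n+1}M^{n+1},\\
\Psi(M)&=\frac{1}{n+1}\Big(\partial_{\Kl_\cY}\vol(M)+\bar s\vol(M)\Big).
\end{align*}
The number $\Lambda(M)$ is unchanged by pulling back to a higher model, and $\Lambda(L)=0$. The function $\Psi$ is continuous on the big cone, and it agrees with $\Lambda$ on nef and big divisors.

For an effective integral divisor $D$ with support $E$, let $\cB_D$ be the blow-up of $Y\times\PP^1$ along $D\times\{0\}$, with exceptional Cartier divisor $\cE_D$. If $d$ is a local equation of $D$, then over $\mathbb{A}^1$ there are two charts
\begin{equation*}
U_D=\{t=\tau d\}\qquad\text{and}\qquad\{d=\tau' t\}.
\end{equation*}
The first is the total space of a line bundle on $Y$, and the second is a normal hypersurface. The equations $\tau=0$ and $\tau'=0$ define \emph{disjoint} effective Cartier divisors
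\begin{equation*}
Y_D=(\cB_D)_0-\cE_D,\qquad G_D=D-\cE_D.
\end{equation*}
Over $\mathbb{A}^1$, the complement of $U_D$ is $\Supp G_D$. If a model dominates $\cB_Z$, we denote by $T$ the preimage of $Y_Z$ in it.

\section{A slope inequality}

In this section we turn K-semistability into an inequality on $Y$. We begin by showing that divisors supported on $T$ give test configurations of $X$ itself, and not only of $X^\nu$.

\begin{lemma}\label{descent}
Under Assumption \ref{assumption}, let $\cY$ be a model dominating $\cB_Z$, and let $\Gamma$ be an effective $\QQ$-divisor supported on $T$. If $M=L+\Gamma$ is semiample over $\PP^1$, then $\Lambda(M)\ge0$.
\end{lemma}

\begin{proof}
Let $e$ be a common multiple of the multiplicities of $\cY_0$. The normalized base change of $\cY$ under $t=u^e$ has reduced central fiber, so its canonical class relative to $\PP^1$ is the pull-back of $\Kl_\cY$. On this base change, the relative ample model of $M$ is a normal test configuration of $(X^\nu,L)$. It corresponds to the finitely generated filtration
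\begin{equation*}
\cF^\lambda H^0(Y,kL)=\Big\{f\ \Big|\ \ord_P(f)+k\ord_P(\Gamma)\ge\frac{\lambda}{e}\ord_P(t)\ \text{for all }P\Big\},
\end{equation*}
where $P$ runs over the components of $\cY_0$ and $k$ is sufficiently divisible. As $\Gamma\ge0$, we have $\cF^0H^0(Y,kL)=H^0(Y,kL)$. By Riemann-Roch on the compactified test configuration (cf.~\cite[\S 3]{BHJ}), the total weight is
\begin{equation}\label{weight}
\sum_{\lambda\ge1}\dim\cF^\lambda H^0(Y,kL)=e\Big(\frac{M^{n+1}}{(n+1)!}k^{n+1}-\frac{\Kl_\cY\cdot M^n}{2\,n!}k^n\Big)+O(k^{n-1}).
\end{equation}

Let $P_i\subset\cY$ be the strict transform of the component of $\cE_Z$ lying over $E_i$. It is not contained in $T$. In the chart $U_Z$ one sees that $\ord_{P_i}(t)=z_i$ and $\ord_{P_i}(f)=\ord_{E_i}(f)$. Hence
\begin{equation*}
\cF^\lambda H^0(Y,kL)\subset H^0\big(Y,kL-\lceil\lambda Z/e\rceil\big)\quad\text{for }\lambda\ge0.
\end{equation*}
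The algebra $\bigoplus_j\rho_*\sO_Y(-jZ)$ is finitely generated, and its elements of positive degree vanish on $\nu^{-1}(\Sing X)$. So $\rho_*\sO_Y(-jZ)$ lies in the conductor ideal for $j\gg0$. It follows that there is a $\lambda_0$, independent of $k$, with
\begin{equation}\label{conductor}
\cF^\lambda H^0(Y,kL)\subset H^0(X,kL)\quad\text{for }\lambda\ge\lambda_0.
\end{equation}

Let $\cF_X$ be the restriction of $\cF$ to the spaces $H^0(X,kL)$. The Rees algebra of $\cF$ is integral over that of $\cF_X$. Indeed, an element $u^{-\lambda}f$ with $\lambda>0$ has a power in the smaller algebra by (\ref{conductor}), and for $\lambda\le0$ we use that $\nu$ is finite. By the Artin-Tate lemma, $\cF_X$ is finitely generated. By (\ref{conductor}) again, its total weight differs from (\ref{weight}) by at most
\begin{equation*}
\lambda_0\big(h^0(Y,kL)-h^0(X,kL)\big)=O(k^{n-1}).
\end{equation*}
Therefore $L^n\cdot\DF(\cF_X)=e\Lambda(M)$, and K-semistability gives the assertion.
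\end{proof}

The next statement is a logarithmic, one-sided variant of the special Fujita approximation of \cite{Li} and \cite{Trusiani}. We need to keep track of supports, so we include a proof.

\begin{proposition}\label{approximation}
Let $\cY$ be a model, $A$ an ample $\QQ$-divisor, and $\Gamma$ an effective $\QQ$-divisor supported on $\cY_0$. For every $\eta>0$ there are a model $\cY'\to\cY$ and an effective $\QQ$-divisor $\Gamma'$ on $\cY'$, supported over $\Supp\Gamma$, such that $M=A+\Gamma'$ is semiample and
\begin{equation*}
\Lambda(M)<\Psi(A+\Gamma)+\eta.
\end{equation*}
\end{proposition}

\begin{proof}
We may treat each connected component separately. Write $N=n+1$, $K=\Kl_\cY$ and $\cL=A+\Gamma$.

The following observation is used twice. Suppose that on some model $A^\circ$ is semiample and $\Gamma^\circ\ge 0$ is supported on the central fiber. For sufficiently divisible $k$, the base ideal of $|k(A^\circ+\Gamma^\circ)|$ is $\Gm$-invariant and contains $\sO(-k\Gamma^\circ)$. So it becomes invertible on a higher model, obtained without changing the complement of $\Supp\Gamma^\circ$. There the moving part is $k(A^\circ+\Gamma^{\circ\circ})$ with $0\le\Gamma^{\circ\circ}\le\Gamma^\circ$.

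Let $\delta>0$ be a small rational number, so that $A-\delta K$ is ample. By Fujita's approximation theorem \cite[\S 11.4]{Laz} and the observation, there are a model $\cY_1$ and a big semiample divisor
\begin{equation*}
M_1=A-\delta K+\Gamma_1,\qquad 0\le\Gamma_1\le\Gamma,\qquad M_1^N\ge\vol(\cL-\delta K)-\delta^2.
\end{equation*}
Consider
\begin{equation*}
Q=M_1+\delta\Kl_{\cY_1}=A+\Gamma_1+\delta\big(\Kl_{\cY_1}-K\big).
\end{equation*}
The last term is effective, exceptional and supported over $\Supp\Gamma$. For small rational $c>0$,
\begin{equation*}
\delta^{-1}Q\sim_\QQ K_{\cY_1}+\big(((\cY_1)_0)_{\rm red}-c(\cY_1)_0\big)+\big((1+c)F+\delta^{-1}M_1\big),
\end{equation*}
and the last bracket is semiample and big. So $\delta^{-1}Q$ is $\QQ$-linearly equivalent to the log canonical divisor of a klt pair, and its section ring is finitely generated by \cite[Corollary 1.1.2]{BCHM}. By the observation, on some model $\cY'\to\cY_1$ there is a semiample divisor $M=A+\Gamma'\le Q$ with $M^N=\vol(Q)$, where $\Gamma'\ge0$ is supported over $\Supp\Gamma$. We show that this $M$ works when $\delta$ is small.

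First, $M^N\le\vol(\cL)$, because $Q$ is at most $\cL$ plus an exceptional divisor. Choose a rational $C>0$ such that $C(A-\delta K)+K$ is ample for all small $\delta$. Since
\begin{equation*}
Q\ge M_1+\delta K=(1-C\delta)M_1+\delta\big(C(A-\delta K)+K\big)+C\delta\Gamma_1,
\end{equation*}
we have $M^N\ge(1-C\delta)^NM_1^N$. Hence $M^N\to\vol(\cL)$ as $\delta\to0$.

Next, $M_1+\delta\Kl_{\cY'}$ is the sum of $Q$ and an effective divisor exceptional over $\cY_1$. So it dominates $M$ and has the same volume. By (V3) and (V1), the difference has intersection number zero with $M^n$. The Khovanskii-Teissier inequality now gives
\begin{align*}
\delta\,\Kl_{\cY'}\cdot M^n&=M^N-M_1\cdot M^n\\
&\le(M^N)^{n/N}\Big((M^N)^{1/N}-(M_1^N)^{1/N}\Big)\\
&\le(M^N)^{n/N}\Big(\vol(\cL)^{1/N}-\big(\vol(\cL-\delta K)-\delta^2\big)^{1/N}\Big).
\end{align*}
After division by $\delta$, the last line tends to $\frac1N\partial_K\vol(\cL)$. Thus $\limsup_{\delta\to0}\Lambda(M)\le\Psi(\cL)$.
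\end{proof}

\begin{proposition}\label{slope}
Under Assumption \ref{assumption}, let $D\ge0$ be a $\QQ$-divisor with support contained in $E$. If $\epsilon>0$ is rational and $L-\epsilon D$ is big, then
\begin{equation*}
\int_0^\epsilon\Big(\partial_{K_Y+E}\vol(L-xD)+\bar s\vol(L-xD)\Big)dx\ge0.
\end{equation*}
\end{proposition}

\begin{proof}
The integral is continuous in $D$, and replacing $(D,\epsilon)$ by $(aD,\epsilon/a)$ divides it by $a$. So we may assume that $D$ is integral and $D\ge Z$.

Away from $Y_Z\cup G_Z$, the variety $\cB_Z$ is smooth and its central fiber has simple normal crossing support. The ideal of $D\times\{0\}$ is invertible there, since on $U_Z$ it equals $z\cdot(d/z,\tau)$, where $z$ is a local equation of $Z$. Hence there is a model $\cY$ dominating both $\cB_Z$ and $\cB_D$, obtained from $\cB_Z$ by blow-ups with centers over $Y_Z\cup G_Z$. On $\cY$ we have $Y_D\le Y_Z$, so $Y_D$ is supported on $T$. Put
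\begin{equation*}
P=L+F,\qquad\cL=P+\epsilon Y_D.
\end{equation*}
The divisor $P$ is semiample and big.

\textit{Step 1. We have $\Psi(\cL)\ge\Psi(P)$.} For rational $0<b\ll a\ll1$, the divisor
\begin{equation*}
L+(1-a-b)F-aZ-b\cE_Z\sim_\QQ P+(a+b)Y_Z-aG_Z
\end{equation*}
is ample on $\cB_Z$. Subtracting a small effective divisor supported over $Y_Z\cup G_Z$, we get an ample divisor $P+\Gamma_0-G$ on $\cY$. Here $\Gamma_0\ge0$ is supported on $T$, and $G\ge0$ is disjoint from $T$. Then $A_\lambda=P+\lambda(\Gamma_0-G)$ is ample for all rational $0<\lambda\le1$.

Apply Proposition \ref{approximation} to $A_\lambda$ and $\epsilon Y_D$. On a higher model we obtain a semiample divisor
\begin{equation*}
M=P-\lambda G+\Gamma\qquad\text{with}\qquad\Lambda(M)<\Psi(A_\lambda+\epsilon Y_D)+\lambda,
\end{equation*}
where $\Gamma\ge0$ is supported on $T$. Both $P$ and $M$ are semiample, so the stable base locus of
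\begin{equation*}
P+\Gamma=M+\lambda G
\end{equation*}
lies in $\Supp\Gamma\cap\Supp G=\emptyset$. Thus $L+\Gamma$ is semiample over $\PP^1$, and $\Lambda(L+\Gamma)\ge0$ by Lemma \ref{descent}. As $\Gamma$ and $F-\lambda G$ have disjoint supports,
\begin{equation*}
\Lambda(M)=\Lambda(L+\Gamma)+\Lambda(P-\lambda G)-\Lambda(L)\ge\Lambda(P-\lambda G).
\end{equation*}
Therefore $\Psi(A_\lambda+\epsilon Y_D)+\lambda>\Lambda(P-\lambda G)$, an inequality on the fixed model $\cY$. Letting $\lambda\to0$ gives $\Psi(\cL)\ge\Lambda(P)=\Psi(P)$.

\textit{Step 2. The difference $\Psi(\cL)-\Psi(P)$ is the integral.} For an $n$-form $\omega$ on $Y$ we have $\omega\wedge dt/t=\omega\wedge d\tau/\tau$ on $U_D$. It follows that
\begin{equation*}
\Kl_\cY\sim K_Y+E+\Xi,
\end{equation*}
where each component of $\Xi$ either is exceptional over $\cB_D$ or maps into $G_D$. In the direction of a component of the first kind, the derivative of the volume vanishes at both $\cL$ and $P$ by (V3), since these divisors come from the normal variety $\cB_D$. A component of the second kind is disjoint from $Y_D$, so the two derivatives agree by (V2). Hence we may replace $\Kl_\cY$ by $K_Y+E$ when computing $\Psi(\cL)-\Psi(P)$.

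Let $L'$ be a $\QQ$-divisor on $Y$ close to $L$. Decomposing into $\Gm$-eigenspaces, we find for divisible $k$
\begin{equation*}
H^0\big(\cB_D,k(L'+F+\epsilon Y_D)\big)=\bigoplus_{j=-k}^{k\epsilon}t^{-j}H^0\big(Y,kL'-\max(j,0)D\big).
\end{equation*}
The dimensions of the summands are monotone in $j$, so
\begin{equation*}
\vol(L'+F+\epsilon Y_D)-\vol(L'+F)=(n+1)\int_0^\epsilon\vol(L'-xD)\,dx.
\end{equation*}
This identity at $L'=L$, together with its derivative in the direction $K_Y+E$, finishes the proof.
\end{proof}

\section{The Du Bois property}

We apply Proposition \ref{slope} twice, first with $D=0$ and then with $D$ a prime divisor.

\begin{theorem}\label{forms}
Under Assumption \ref{assumption}, $X$ has only nodes in codimension one, and for all $m\ge1$
\begin{equation*}
\rho_*\sO_Y\big(m(K_Y+E)\big)=\sO_{X^\nu}\big(m(K_{X^\nu}+B)\big).
\end{equation*}
\end{theorem}

\begin{proof}
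Let $W$ run over the $(n-1)$-dimensional components of $\Sing X$. Let $\delta_W$ be the length of $\nu_*\sO_{X^\nu}/\sO_X$ at the generic point of $W$, and $r_W$ the number of preimages in $X^\nu$ of a general point of $W$. Riemann-Roch on $X^\nu$ gives
\begin{equation*}
\bar sL^n=-n\Big(K_Y\cdot L^{n-1}+2\sum_W\delta_W\,L^{n-1}\cdot W\Big).
\end{equation*}
Since $E\cdot L^{n-1}=\sum_Wr_W\,L^{n-1}\cdot W$, we obtain
\begin{equation}\label{nodes}
\partial_{K_Y+E}\vol(L)+\bar s\vol(L)=n\sum_W(r_W-2\delta_W)\,L^{n-1}\cdot W.
\end{equation}
The left side is nonnegative by Proposition \ref{slope} with $D=0$. On the other hand $\delta_W\ge\max(1,r_W-1)$. So $r_W\le2\delta_W$, with equality only for $(r_W,\delta_W)=(2,1)$, which is the case of a node. This proves the first assertion and shows that (\ref{nodes}) is zero.

Suppose now that the inclusion $\rho_*\sO_Y(m(K_Y+E))\subset\sO_{X^\nu}(m(K_{X^\nu}+B))$ is strict. For $\ell\gg0$, a general section of $m(K_{X^\nu}+B+\ell L)$ is nonzero on every component and does not lie in the smaller sheaf. Its divisor on $Y$ gives
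\begin{equation*}
K_Y+E+\ell L\sim_\QQ\Delta+\sum a_iE_i.
\end{equation*}
Here the sum runs over the $\rho$-exceptional $E_i$, the divisor $\Delta\ge0$ has no $\rho$-exceptional component, and some coefficient, say $a_1$, is negative.

For small $x\ge0$ and a divisor $C$ on $Y$, put
\begin{equation*}
v(x)=L^n-\vol(L-xE_1),\qquad\phi_C(x)=\partial_C\vol(L-xE_1)-\partial_C\vol(L).
\end{equation*}
The function $v$ is $C^1$ and nondecreasing, with $v(0)=0$. By (V4), $v(x)>0$ for $x>0$. We claim that
\begin{equation*}
\phi_{E_i}=0\ \ (i\ne1,\ E_i\text{ exceptional}),\qquad\phi_{E_1}=v',\qquad\phi_\Delta\le0,\qquad\phi_L\ge-nv.
\end{equation*}
By continuity it is enough to consider rational $x$. As $X^\nu$ is normal, adding an exceptional $E_i\ne E_1$ to $L-xE_1$, or adding $E_1$ to $L$, does not change the volume. So the first two relations follow from (V3). The third is (V2). For the last, Euler's identity for the homogeneous function $\vol$ gives $\phi_L=-nv+xv'$.

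Since (\ref{nodes}) is zero, the integrand of Proposition \ref{slope} for $D=E_1$ equals
\begin{equation*}
\phi_{K_Y+E}-\bar sv\le a_1v'+(n\ell-\bar s)v.
\end{equation*}
Its integral over $[0,\epsilon]$ is at most $v(\epsilon)\big(a_1+\epsilon|n\ell-\bar s|\big)$. This is negative for small $\epsilon>0$, a contradiction.
\end{proof}

For normal $X$ the next theorem follows at once from Theorem \ref{forms} and \cite{KSS}. The general case is close to the argument given there for semi-log canonical singularities.

\begin{theorem}\label{DB}
Under Assumption \ref{assumption}, the natural map $h^{-n}(\underline\omega_X^\bullet)\to\omega_X$ is an isomorphism. If moreover $X$ is Cohen-Macaulay, then $X$ is Du Bois.
\end{theorem}

\begin{proof}
Dualizing (\ref{triangle}) and taking cohomology gives an exact sequence
\begin{equation*}
h^{-n}(\underline\omega_X^\bullet)\longrightarrow\pi_*\omega_Y(E)\overset{\beta}{\longrightarrow}h^{-n+1}(\underline\omega_\Sigma^\bullet).
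\end{equation*}
By Theorem \ref{injectivity}, the last sheaf embeds in $h^{-n+1}(\omega_\Sigma^\bullet)$. As $\dim\Sigma\le n-1$, it has no nonzero local section with support of dimension at most $n-2$.

By Theorem \ref{forms}, there is an open set $X^\circ\subset X$, with complement of codimension at least two, all of whose points are smooth or double normal crossing. In particular $X^\circ$ is Du Bois. Let $\omega$ be a local section of $\omega_X$. Over $X^\circ$ its pull-back to $X^\nu$ has at most simple poles along $B$. So it is a section of $\nu_*\sO_{X^\nu}(K_{X^\nu}+B)$, which equals $\pi_*\omega_Y(E)$ by Theorem \ref{forms}.

Since $X^\circ$ is Du Bois, $\beta(\omega)$ vanishes on $X^\circ$, and hence everywhere. Thus $\omega$ lifts to $h^{-n}(\underline\omega_X^\bullet)$. The image of this lift in the torsion-free sheaf $\omega_X$ agrees with $\omega$ on the smooth locus, so it equals $\omega$. Therefore $h^{-n}(\underline\omega_X^\bullet)\to\omega_X$ is surjective, and it is injective by Theorem \ref{injectivity}.

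If $X$ is Cohen-Macaulay, then $h^j(\omega_X^\bullet)=0$ for $j\ne-n$. By Theorem \ref{injectivity} the same holds for $\underline\omega^\bullet_X$, so $\underline\omega_X^\bullet\to\omega_X^\bullet$ is a quasi-isomorphism.
\end{proof}

\section{Non Du Bois examples}

In this section we drop Assumption \ref{assumption} and construct the varieties of Theorem \ref{main example}.

\subsection{A join}
Let $C$ be a smooth plane quartic, and put
\begin{equation*}
S=C\times\PP^1,\qquad H=\omega_C\boxtimes\sO_{\PP^1}(1),\qquad R=\bigoplus_{j\ge0}H^0(S,jH).
\end{equation*}
The ring $R$ is normal and generated in degree one. Let
\begin{equation*}
X=\operatorname{Proj}(R\otimes_\CC R),\qquad L=\sO_X(1).
\end{equation*}
This normal fivefold is the join of two copies of $S$ lying in disjoint linear spaces. As in the examples of Koiso and Sakane \cite{KoS}, the two factors are taken equal so that the weight of the extra torus action vanishes by symmetry.

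\begin{lemma}\label{not DB}
$X$ is not Du Bois.
\end{lemma}

\begin{proof}
Blowing up the vertex resolves $\operatorname{Spec}R$, with exceptional divisor $S$. By (\ref{triangle}), $h^1(\underline\Omega^0_{\operatorname{Spec}R})=\bigoplus_{j\ge1}H^1(S,jH)$. This is nonzero, because
\begin{equation*}
H^1(S,H)=H^1(C,\omega_C)\otimes H^0(\PP^1,\sO(1))\ne0.
\end{equation*}
Inverting a linear form of the second factor exhibits an open subset of $X$ as $\operatorname{Spec}R\times S^\circ$, with $S^\circ\subset S$ open and nonempty. The same computation applies to this product.
\end{proof}

\subsection{Chow polystability}
A projectively normal variety $W\subset\PP(V^*)$ is \textit{Chow polystable} if the $SL(V)$-orbit of its Chow form is closed. A polarized variety is \textit{asymptotically Chow polystable} if this holds for the embedding by $kL$ for all $k\gg0$.

A one-parameter subgroup $\gamma$ of $GL(V)$ gives a decreasing filtration of $V$ by weights, and hence of each quotient $H^0(W,\sO(m))$ of $\operatorname{Sym}^mV$. Let $a$ be the average weight on $V$. Let $e$ be the limit, as $m\to\infty$, of $1/m$ times the average weight on $H^0(W,\sO(m))$. By \cite[Proposition 2.11]{Mumford}, the Chow weight is a positive multiple of $e-a$. We fix signs so that, for $\gamma$ in $SL(V)$, the Chow form has a limit under $\gamma$ if and only if $e\le0$. If $W$ is Chow polystable, then $a\le e$ for every $\gamma$, and equality forces the limit of $W$ under $\gamma$ to be projectively equivalent to $W$.

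By Zhang \cite{Zhang}, Chow polystability is equivalent to the existence of a balanced basis of $V$. The tensor product of two balanced bases is balanced, so Segre products of Chow polystable varieties are Chow polystable.

Fix $k\ge 1$ and write
\begin{equation*}
V=H^0(X,kL)=\bigoplus_{j=0}^kV_j,\qquad V_j=R_j\otimes R_{k-j},\qquad\mu_j=\frac{\dim V_j}{\dim V}.
\end{equation*}
Let $W_j\subset\PP(V_j^*)$ be the corresponding embedding of $S\times S$ if $0<j<k$, and of $S$ if $j=0,k$. Smooth plane quartics and rational normal curves are Chow polystable. So is the embedding of $C$ by $\omega_C^{\otimes i}$ for $i\ge2$, as its degree exceeds twice the genus \cite[Theorem 4.15]{Mumford}. Hence every $W_j$ is Chow polystable.

The next two lemmas reduce the stability of $X$ to that of the $W_j$. The reduction to an inequality for concave functions is modelled on the toric case \cite{Donaldson}.

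\begin{lemma}\label{concave}
Suppose that $\gamma$ preserves each $V_j$, and let $e$ and $e_j$ be the limits defined above for $X$ and $W_j$. There is a continuous concave function $g$ on $[0,1]$ such that
\begin{equation*}
e=30\int_0^1x^2(1-x)^2g(x)\,dx\qquad\text{and}\qquad e_j\le g(j/k)\ \text{ for all }j.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a flag on $S$, and let $\Delta\subset\mathbb{R}^2$ be the Okounkov body of $H$. For a nonzero homogeneous $f\in R\otimes R$, take the least $i$ such that $f$ has a nonzero component in $R_i\otimes R$. Let $\operatorname{val}(f)\in\mathbb{Z}^5$ consist of $i$, followed by the value of that component for the product flag on $S\times S$. This is a flag valuation on a resolution of $X$, and the Okounkov body of $L$ is
\begin{equation*}
\Delta_X=\{(x,\,xp,\,(1-x)p')\ |\ 0\le x\le1,\ p,p'\in\Delta\}.
\end{equation*}
Let $\cF$ be the filtration given by $\gamma$. Its concave transform $\Theta$ is the least upper semicontinuous concave function on $\Delta_X$ such that
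\begin{equation*}
\Theta\Big(\frac{\operatorname{val}(f)}{mk}\Big)\ge\frac{\lambda}{m}\qquad\text{for all }0\ne f\in\cF^\lambda H^0(X,mkL).
\end{equation*}
It is bounded, and its mean value is $e$ by \cite{BC} and \cite{WN}.

After scaling by $1/k$, the Okounkov body of $W_j$ is the slice $\{x=j/k\}$ of $\Delta_X$. The number $e_j$ is the mean of the concave transform $\Theta_j$ on this slice. The filtration generated by $V_j$ is contained in $\cF$, so $\Theta_j\le\Theta$. Let $g(x)$ be the mean of $\Theta(x,xp,(1-x)p')$ over $(p,p')\in\Delta\times\Delta$. Then $e_j\le g(j/k)$. For fixed $(p,p')$ the integrand is concave and upper semicontinuous on $[0,1]$, hence continuous, so $g$ is concave and continuous. The formula for $e$ holds because the slice at $x$ has volume proportional to $x^2(1-x)^2$.
\end{proof}

\begin{lemma}\label{order}
There is a $k_0$ such that for all $k\ge k_0$ and every continuous concave function $g$ on $[0,1]$,
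\begin{equation*}
\sum_{j=0}^k\mu_j\,g(j/k)\le30\int_0^1x^2(1-x)^2g(x)\,dx,
\end{equation*}
with equality only if $g$ is affine.
\end{lemma}

\begin{proof}
Rescale the interval to $[0,k]$ and put $q(x)=x(k-x)$. We compare two probability measures symmetric about $k/2$, so they agree on affine functions. Up to an affine function, $g$ is a positive superposition of the functions $x\mapsto y(k-x)/k-(y-x)_+$ with $0<y<k$. So it suffices to prove that
\begin{equation*}
\sum_j\mu_j(y-j)_+-\frac{30}{k^5}\int_0^y(y-x)q(x)^2dx>0\quad\text{for }0<y<k.
\end{equation*}
The left side vanishes at $y=0$, is symmetric under $y\mapsto k-y$, and is concave between consecutive integers. We may therefore assume that $y$ is an integer with $1\le y\le k/2$.

Put $b_j=\frac14\dim R_j$. Then
\begin{equation*}
b_0=\tfrac14,\qquad b_1=\tfrac32,\qquad b_j=j^2+\tfrac j2-\tfrac12\quad(j\ge2).
\end{equation*}
Hence $b_jb_{k-j}=q(j)^2+\frac k2q(j)+O(k^2)$, and
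\begin{equation*}
c_k:=\frac{30}{k^5}\sum_{j=0}^kb_jb_{k-j}=1+\frac5{2k}+O(k^{-2}).
\end{equation*}
All implied constants are absolute. We have to show that
\begin{equation*}
\Phi(y)=\sum_{j=0}^y(y-j)b_jb_{k-j}-c_k\int_0^y(y-x)q(x)^2dx
\end{equation*}
is positive. The function $(y-x)(q^2+\frac k2q)$ vanishes at both ends of $[0,y]$, and its second derivative is $O(yk^2)$ there. So the trapezoid rule, together with $(q^3)''=6k^2q-30q^2$, gives
\begin{align*}
\Phi(y)&=\int_0^y(y-x)\Big(\frac k2q-\frac5{2k}q^2\Big)dx+O(y^2k^2)\\
&=\frac{q(y)^3}{12k}+O(y^2k^2).
\end{align*}
The main term is at least $y^3k^2/96$. Thus $\Phi(y)>0$ for $y\ge y_0$, with $y_0$ independent of $k$. For each of the finitely many remaining $y\ge1$,
\begin{equation*}
\lim_{k\to\infty}\frac{\Phi(y)}{k^2}=\sum_{j=0}^y(y-j)b_j-\frac{y^4}{12}=\frac{y(y-2)^2+7y-6}{12}>0.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{example}
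For every $n\ge5$, the normal variety $X\times\PP^{n-5}$, polarized by $L\boxtimes\sO(1)$, is asymptotically Chow polystable and not Du Bois. It is not log canonical for any boundary.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{not DB} shows that the product is not Du Bois, and the last assertion then follows from \cite{KK}. Veronese varieties are Chow polystable, so it remains to prove that $X\subset\PP(V^*)$ is Chow polystable for $k\ge k_0$.

Let $\mathsf G=\Gm\times SL_2\times SL_2$ act on $V$, where $\Gm$ has weight $2j-k$ on $V_j$ and the two copies of $SL_2$ act through the two copies of $\PP^1$. This action has determinant one and preserves $X$. The exchange of the two factors of $R\otimes R$ also preserves $X$, and it conjugates the action of $\Gm$ to its inverse. Hence $\mathsf G$ fixes the Chow form of $X$.

Suppose the orbit of the Chow form is not closed. By \cite{Luna} (see also \cite{Kempf}), there is a one-parameter subgroup $\gamma$ of $SL(V)$, commuting with the reductive group $\mathsf G$, under which the Chow form has a limit outside its orbit. In particular $e\le0$, and $\gamma$ preserves each $V_j$. Let $a_j$ be its average weight on $V_j$. The polystability of the $W_j$ and Lemmas \ref{concave} and \ref{order} give
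\begin{equation*}
0=\sum_j\mu_ja_j\le\sum_j\mu_je_j\le\sum_j\mu_j\,g(j/k)\le e\le0.
\end{equation*}
So $g$ is affine and $a_j=e_j=g(j/k)$ for all $j$.

Since $a_j=e_j$, the limit $W_j'$ of $W_j$ under $\gamma$ is projectively equivalent to $W_j$. It is preserved by $\gamma$ and by $SL_2\times SL_2$. The identity component of $\operatorname{Aut}(W_j')$ is $PGL_2\times PGL_2$ if $0<j<k$, and $PGL_2$ if $j=0,k$. For dimension reasons $SL_2\times SL_2$ maps onto it. This group has trivial center, so $\gamma$ acts trivially on $W_j'$. As $W_j'$ is irreducible and nondegenerate, $\gamma$ acts on $V_j$ with the single weight $a_j$.

The weights $a_j$ are affine in $j$ and have mean zero, so they are proportional to $2j-k$. Thus the image of $\gamma$ lies in that of $\Gm\subset\mathsf G$, and $\gamma$ fixes the Chow form. This contradicts the choice of $\gamma$.
\end{proof}

\end{document}
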